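\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\twist}{\mathfrak{I}}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}

\begin{document}

\title[Linear actions on Bruhat intervals]{Automorphisms of the Bruhat order act linearly on intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any group of automorphisms of the Bruhat order on a Coxeter group of finite rank. We prove that the action of $G$ on an open interval with fixed endpoints is PL equivalent to a linear action on the boundary of a polytope. The action is classified by the lengths of the fixed subposets. In particular, every open interval of twisted involutions is an unknotted PL subsphere of the surrounding Bruhat interval, and the involution which defines it is PL conjugate to an explicit diagonal matrix. This strengthens theorems of Hultman, by which these intervals are Gorenstein$^\ast$ over $\Z_2$ and are PL spheres.
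\end{abstract}

\maketitle

\section{Introduction}
Richardson and Springer \cite{RS} related the closure order on Borel orbits in a symmetric variety to a subposet of the Bruhat order on the Weyl group. This subposet is defined for any Coxeter system $(W,S)$ with an involutive automorphism $\theta$ preserving $S$. It consists of the \emph{twisted involutions}
\[
\twist(\theta)=\{w\in W\mid \theta(w)=w^{-1}\}.
\]
For $\theta=\id$, Incitti \cite{incitti} proved that it is Eulerian and EL-shellable in the classical Weyl groups, and he conjectured the same for its intervals in all Coxeter groups.

Hultman \cite{H1} viewed $\twist(\theta)$ as the fixed point set of the automorphism $w\mapsto\theta(w)^{-1}$ of the Bruhat order $\Br(W)$. Open Bruhat intervals are spheres \cite{BW}, and he deduced from Smith theory that the intervals in $\twist(\theta)$ are Gorenstein$^\ast$ over $\Z_2$ \cite[Theorem 4.2]{H1}. He later showed that they are PL spheres \cite{H2}, and he extended this to the fixed points of any automorphism of a zircon, a class of posets that includes $\Br(W)$ \cite{H3}.

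These theorems identify the ambient sphere and the fixed sphere, but not the action. An involution of a PL sphere can have a knotted PL sphere as its fixed point set \cite{gordon}, and a free involution can have a fake projective space as its quotient \cite{LdM}. The best possible behaviour, recalled in \cite[Section 3]{H1} as a contrast to what Smith theory provides, is that the involution is conjugate to an orthogonal transformation.

Here we prove that this best case always occurs in the Bruhat order, for groups of automorphisms as well as for single involutions. If $G$ is any group of automorphisms of $\Br(W)$ which fixes $u<v$, then the order complex of $(u,v)$ is equivariantly PL homeomorphic to the boundary of a polytope in a rational representation of $G$ (Theorem \ref{th:main}). Hence the fixed points of every subgroup form an unknotted PL sphere, and the lengths of the fixed subposets determine the action up to PL equivalence. For $w\mapsto\theta(w)^{-1}$ we give the representation explicitly, which also identifies the orbit space and the homotopy type of the poset of non-fixed elements.

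The main tool is a family of complexes labelled by Demazure products. They generalise the subword complexes of Knutson and Miller \cite{KM}; see also Armstrong and Hersh \cite{AH}. Our induction is an equivariant, two-sided counterpart of the constructions of Bruhat spheres by Dyer \cite{dyer}, du Cloux \cite{ducloux} and Reading \cite{reading}. Those constructions treat lower intervals and then pass to links. In the presence of a group action, this would give linearity only after joining with other spheres, so we have to follow each interval separately. The device of using a whole orbit of descents at once comes from \cite{H3}.

We do not settle the shellability part of Incitti's conjecture. Nor do we treat automorphisms of a single interval that fail to extend to $\Br(W)$.

Section \ref{se:prel} collects the background on complexes and Coxeter groups. The labelled complexes are studied in Section \ref{se:dem}, and the main theorem is proved in Section \ref{se:main}. Section \ref{se:twist} contains the consequences for fixed points and twisted involutions.

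\section{Preliminaries}\label{se:prel}

\subsection{Complexes with group actions}
Simplicial complexes are finite and contain the empty simplex. The join is written $\ast$, and its neutral element is the $(-1)$-sphere $\{\emptyset\}$. The cone over $X$ with apex $o$ is $o\ast X$, and $\Gamma_k$ is the simplex with $k$ vertices. We write $\Delta(u,v)$ and $\Delta[u,v)$ for the order complexes of open and half-open intervals. See \cite{RoSa} for basic PL topology.

If a group $G$ acts simplicially on $X$ and $Y$, then $X\cong Y$ means that there is a $G$-equivariant PL homeomorphism between them. It is \emph{relative to} a common subcomplex if it is the identity there. Often $G$ permutes a family of complexes. We then construct a homeomorphism for one member of each orbit, equivariantly for its stabiliser, and transport it by $G$ without further comment.

\begin{definition}
A $G$-complex $X$ is \emph{linear} if $X\cong\partial P$, where $P$ is a $G$-invariant polytope with the origin in its interior, in a real representation $V$ of $G$ that is defined over $\Q$. We allow $V=0$ and $X=\{\emptyset\}$.
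\end{definition}

The equivariant PL type of $\partial P$ depends only on $V$. Indeed, the common refinement of the face fans of two such polytopes cuts their boundaries into isomorphic cell complexes, whose barycentric subdivisions are then equivariantly isomorphic.

The complex $\partial\Gamma_k$ is linear under any permutation action. Suppose $G$ permutes the factors of a join, and each factor is linear under its stabiliser. Then the join is linear, as one sees by taking the free sum of the polytopes in the sum of the induced representations.

\begin{definition}
A pair $Y\subseteq X$ of $G$-complexes is \emph{conical} if $X\cong o\ast Y$ relative to $Y$, where $G$ fixes $o$.
\end{definition}

This property is preserved by equivariant PL homeomorphisms of pairs.

\begin{lemma}\label{le:cone}
\leavevmode
\begin{enumerate}
\item[(a)] Let $G$ permute the pairs $(X_i,Y_i)$, $1\le i\le k$, where $k\geq1$ and each pair is conical under its stabiliser. Let $L$ be a $G$-complex, and put
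\[
X=L\ast X_1\ast\dots\ast X_k,\qquad
Y=\bigcup_i L\ast X_1\ast\dots\ast Y_i\ast\dots\ast X_k .
\]
Then $(X,Y)$ is conical, and $Y\cong L\ast\partial\Gamma_k\ast Y_1\ast\dots\ast Y_k$.
\item[(b)] If $(X,Y)$ is conical and $o,p$ are new fixed vertices, then $p\ast(X\cup o\ast Y)\cong o\ast X$ relative to $X\cup o\ast Y$.
\end{enumerate}
\begin{proof}
In (a), replace $X_i$ by $o_i\ast Y_i$. The pair becomes the join of $(\Gamma_k,\partial\Gamma_k)$ with $L\ast Y_1\ast\dots\ast Y_k$, and $\Gamma_k$ is the cone from its barycentre. In (b), replace $X$ by $d\ast Y$. The two complexes become the joins of $Y$ with the path $d,p,o$ and with the edge $do$.
\end{proof}
\end{lemma}

For a chain $\sigma\in\Delta[u,v)$, let $\lambda(\sigma)$ be its minimum, with $\lambda(\emptyset)=v$. Suppose $[u,v]$ is the product of intervals $[u_i,v_i]$, $1\le i\le k$, of positive length. Place each vertex $(p_1,\dots,p_k)$ at the barycentre of those $p_i$ that differ from $v_i$. This realises $\Delta[u,v)$ as a subdivision of the join of the complexes $\Delta[u_i,v_i)$; it is the standard triangulation of a product, viewed from its top vertex (cf.\ \cite{walker}). If the open simplex $\sigma$ lies in the open simplex $\sigma_1\cup\dots\cup\sigma_k$, then $\lambda(\sigma)=(\lambda(\sigma_1),\dots,\lambda(\sigma_k))$. We call this the \emph{product subdivision}. Together with Lemma \ref{le:cone}(a), it gives
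\begin{equation}\label{eq:product}
\Delta(u,v)\cong\partial\Gamma_k\ast\Delta(u_1,v_1)\ast\dots\ast\Delta(u_k,v_k)
\end{equation}
for any group of automorphisms that respects the product decomposition.

\subsection{Facts about Coxeter groups}
Let $(W,S)$ be a Coxeter system with $|S|<\infty$, identity $e$ and length function $\ell$. Our general reference is \cite{BB}. If the parabolic subgroup $W_J$ is finite, $w_J$ denotes its longest element.

The \emph{Demazure product} $\circ$ is the associative product on $W$ with $w\circ s=\max(w,ws)$ and $s\circ w=\max(w,sw)$ for $s\in S$. It is order-preserving in each argument, and $x\circ y=xy$ when $\ell(xy)=\ell(x)+\ell(y)$. Similarly, $s\triangleright w=\min(w,sw)$ and $w\triangleleft s=\min(w,ws)$ extend to commuting left and right actions of $(W,\circ)$. Repeated use of the lifting property gives
\begin{equation}\label{eq:adj}
z\le x\circ q\circ y\iff x^{-1}\triangleright z\triangleleft y^{-1}\le q .
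\end{equation}

A \emph{letter} is an element of $S$ together with a side, left or right. Thus a set of letters is a pair $(I,J)$ of subsets of $S$. A letter is a \emph{descent} of $w$ if multiplication by it, on its side, shortens $w$. Otherwise it is an \emph{ascent}.

Suppose $W_I$ and $W_J$ are finite. We need the following standard facts about the double coset $C(w)=W_IwW_J$; see \cite[Section 2.3]{AB} and \cite[Chapter 2]{BB}.
\begin{itemize}
\item $C(w)$ is a Bruhat interval $[\un w,\ov w]$, and $q\le w$ implies $\un q\le\un w$ and $\ov q\le\ov w$.
\item We have $w=\un w$ (respectively $w=\ov w$) if and only if all letters in $(I,J)$ are ascents (respectively descents) of $w$.
\item Every element of $C(w)$ can be written $x\un wy$ with $x\in W_I$, $y\in W_J$ and additive lengths.
\item The group $W_I\cap\un wW_J\un w^{-1}$ is generated by $I\cap\un wJ\un w^{-1}$.
\end{itemize}

A \emph{standard action} of a group $H$ on $W$ is a homomorphism $H\to\Aut(W,S)\times\{\pm1\}$. Here $(\varphi,1)$ acts by $w\mapsto\varphi(w)$ and \emph{preserves sides}, while $(\varphi,-1)$ acts by $w\mapsto\varphi(w)^{-1}$ and \emph{swaps sides}. A standard action permutes the letters, compatibly with descents.

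\begin{theorem}[van den Hombergh \cite{hombergh}, Waterhouse \cite{waterhouse}]\label{th:aut}
For irreducible $W$ with $|S|\ge3$, the automorphism group of $\Br(W)$ is $\Aut(W,S)\times\{\pm1\}$, acting as above.
\end{theorem}

\begin{lemma}\label{le:orbit}
Let $(I,J)$ be an orbit of letters under a standard action of $H$, with $W_I$ and $W_J$ finite. Then all irreducible components of $W_I$ and $W_J$ have rank at most two. If $H$ fixes $z$, then $z\in\{\un z,\ov z\}$, and $C(z)$ is of one of two kinds:
\begin{itemize}
\item \emph{free}: the map $(x,y)\mapsto x\un zy$ is a poset isomorphism $W_I\times W_J\to C(z)$, and lengths add;
\item \emph{folded}: $I=\un zJ\un z^{-1}$ and $C(z)=\un zW_J$.
\end{itemize}
\begin{proof}
The Coxeter graphs of $W_I$ and $W_J$ are vertex-transitive forests, so their components have at most two vertices. Either all letters of the orbit are descents of $z$ or none is, so $z\in\{\un z,\ov z\}$.

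The letters that take part in a relation $s\un z=\un zt$ with $s\in I$ and $t\in J$ form an $H$-invariant set. If this is the whole orbit, then $C(z)$ is folded. If it is empty, then $W_I\cap\un zW_J\un z^{-1}$ is trivial, so $(x,y)\mapsto x\un zy$ is a bijection with additive lengths. A subword of $x\un zy$ that represents an element of $C(z)$ must use all of $\un z$. Hence the bijection is a poset isomorphism.
\end{proof}
\end{lemma}

\section{Complexes labelled by Demazure products}\label{se:dem}
For $w\in W$, put $K(w)=\Delta[e,w)$. Given $a,b,c\in W$, let
\[
K=K(a,b,c)=K(a)\ast K(b)\ast K(c),
\]
and label its simplices by
\[
\lambda(\sigma_1\cup\sigma_2\cup\sigma_3)=\lambda(\sigma_1)\circ\lambda(\sigma_2)\circ\lambda(\sigma_3).
\]
Labels increase weakly on passing to faces, and the empty simplex has label $v=a\circ b\circ c$. So the simplices with label $\geq z$ form a subcomplex $K_{\ge z}$ for each $z\le v$. We define $K_{>z}$ similarly for $z<v$. If $\ell(v)=\ell(a)+\ell(b)+\ell(c)$, then $K_{\geq v}=\{\emptyset\}$.

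A standard action of $H$ \emph{preserves} the triple $(a,b,c)$ if $H$ fixes $b$, its side-preserving elements fix $a$ and $c$, and its side-swapping elements interchange $a$ and $c$. Then $H$ acts on $K$, with the side-swapping elements exchanging the two outer factors, and $\lambda$ is equivariant.

One small case has to be computed by hand.

\begin{lemma}\label{le:omega}
Suppose $W_J$ is finite and all its components have rank at most two. Then $\Omega_J=K(w_J,e,w_J)_{\ge w_J}$ is linear under every standard action on $W_J$.
\begin{proof}
By the product subdivision, $\Omega_J$ subdivides the join of the corresponding complexes for the components. We may therefore assume that $W_J$ is irreducible, of order $2m$. Then $K(w_J)$ is the join of the vertex $e$ with $m-1$ copies of $S^0$, one for each length $1,\dots,m-1$.

Realise $K(w_J)\ast K(w_J)$ as the set of pairs of real vectors $t=(t_0,\dots,t_{m-1})$, $r=(r_1,\dots,r_m)$ with $t_0,r_m\ge0$ and $\|t\|+\|r\|=1$, using the $\ell^1$-norm. The coordinate $t_k$ belongs to the elements of length $k$ in the first factor, and $r_k$ to those of length $m-k$ in the second. When $J=\{s,s'\}$ and $0<k<m$, the positive sign is given to the element ending in $s$ in the first factor, and to the element beginning with $s'$ in the second.

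We have $x\circ y=w_J$ exactly when $\ell(x)+\ell(y)>m$, or $\ell(x)+\ell(y)=m$ and the product $xy$ is reduced. Thus the cone over $\Omega_J$ is defined by
\[
t_kr_l=0\quad(k<l),\qquad t_kr_k\ge0\quad(0<k<m).
\]
Map this cone to $\R^m$ by
\[
\xi_0=\|t\|-\|r\|,\qquad \xi_k=t_k+r_k\quad(0<k<m).
\]
The map is linear on each simplicial cone. The points with prescribed $\xi_1,\dots,\xi_{m-1}$ form a broken line. On it, $t_0$ first decreases from $\infty$ to $0$ while $r=0$. Next, $\xi_k$ is transferred from $t_k$ to $r_k$, for $k=1,\dots,m-1$ in turn. Finally, $r_m$ increases from $0$ to $\infty$ while $t=0$. Along this line $\xi_0$ decreases strictly from $\infty$ to $-\infty$, so the map is a PL bijection.

Moreover, $\|t\|+\|r\|=\max\big(|\xi_0|,\sum_{k>0}|\xi_k|\big)$ on the line. Hence $\Omega_J$ is mapped onto the boundary of a prism over a cross-polytope. The nontrivial graph automorphism fixes $\xi_0$ and negates the other coordinates. Inversion acts by $\xi_0\mapsto-\xi_0$ and $\xi_k\mapsto-\xi_{m-k}$. Both maps are linear.
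\end{proof}
\end{lemma}

The next proposition is the technical core of the paper. The passage from (i) to (ii) is the classical method of building a homeomorphism one cone at a time, as in Cohen \cite{cohen}.

\begin{proposition}\label{pr:dem}
Let a standard action of $H$ preserve $(a,b,c)$, and put $K=K(a,b,c)$ and $v=a\circ b\circ c$.
\begin{enumerate}
\item[(i)] For every $z<v$, the pair $(K_{\ge z},K_{>z})$ is conical under the stabiliser $H_z$.
\item[(ii)] There is an equivariant PL homeomorphism $K\to K_{\ge v}\ast K(v)$ which takes $K_{\ge z}$ onto $K_{\ge v}\ast\Delta[z,v)$ for every $z\le v$.
\end{enumerate}
\begin{proof}
We first note that (i) implies (ii). Start with the identity on $K_{\ge v}$, and treat the orbits of elements $z<v$ in order of decreasing length. When $z$ is reached, the map already takes $K_{>z}$ onto $K_{\geq v}\ast\Delta(z,v)$. By (i), it extends $H_z$-equivariantly to a homeomorphism from $K_{\ge z}$ onto the cone $z\ast K_{\geq v}\ast\Delta(z,v)$. The new simplices on both sides are exactly those with label $z$, so these extensions fit together.

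We prove (i) by induction on $n=\ell(a)+\ell(c)$, for all $W$ and $H$ at once. If $n=0$, then $K_{\ge z}=z\ast K_{>z}$. Suppose $n>0$, fix $z$, and replace $H$ by $H_z$. The left descents of $a$ and the right descents of $c$ form an $H$-invariant set of letters. Choose an orbit $(I,J)$ in this set. Then $W_I$ and $W_J$ are finite, and $a=w_Ia'$ and $c=c'w_J$ with additive lengths. By Lemma \ref{le:orbit}, there are three cases.

\medskip
\noindent\emph{Case 1. $(a',c')\neq(e,e)$.}

The triples $(w_I,a',e)$, $(e,c',w_J)$ and $(a',b,c')$ all have a smaller value of $n$. Apply (ii) to the first two under the side-preserving subgroup of $H$. If $H$ has side-swapping elements, obtain the second homeomorphism from the first by transport. Then apply (ii) to the third triple. With $b'=a'\circ b\circ c'$ and $L=K(a',b,c')_{\ge b'}$, we get
\begin{align*}
K&\cong K(w_I)\ast K(a')\ast K(b)\ast K(c')\ast K(w_J)\\
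&\cong L\ast K(w_I,b',w_J).
\end{align*}
The conditions $\lambda\ge z$ and $\lambda>z$ define unions of joins of subcomplexes of the form $\{\lambda\ge x\}$ in the factors. They are therefore respected by both homeomorphisms, where $L$ does not contribute to the label. The triple $(w_I,b',w_J)$ also has a smaller value of $n$, so induction and Lemma \ref{le:cone}(a) finish this case.

\medskip
\noindent\emph{Case 2. $a=w_I$, $c=w_J$ and $z=\un z$.}

For $x\in W_I$ and $y\in W_J$, \eqref{eq:adj} shows that $x\circ q\circ y\ge z$ if and only if $q\ge z$. The product equals $z$ only for $(x,q,y)=(e,z,e)$. Hence $z\le b$ and
\[
K_{\ge z}=\Delta[e,w_I)\ast\Delta[z,b)\ast\Delta[e,w_J).
\]
Omit the factors that come from intervals of length zero. The remaining $k\ge1$ factors are cones, and $K_{>z}$ consists of the simplices that miss at least one apex. By Lemma \ref{le:cone}(a), the pair is conical and, with the same omissions,
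\begin{equation}\label{eq:min}
K_{>z}\cong\partial\Gamma_k\ast\Delta(e,w_I)\ast\Delta(z,b)\ast\Delta(e,w_J).
\end{equation}

\medskip
\noindent\emph{Case 3. $a=w_I$, $c=w_J$ and $z=\ov z$.}

Put $C=C(z)$ and $\Phi=K(w_I)\ast K(w_J)$. For $x\in W_I$ and $y\in W_J$, let
\[
\psi(x,y)=x^{-1}\triangleright z\triangleleft y^{-1}=(x^{-1}z)\triangleleft y^{-1}\in C.
\]
By \eqref{eq:adj}, this is the least $q$ with $x\circ q\circ y\ge z$. Thus $\psi$ is order-reversing, and $\psi(w_I,w_J)=\un z$. For $\tau=\tau_1\cup\tau_2\in\Phi$, write $\psi(\tau)=\psi(\lambda(\tau_1),\lambda(\tau_2))$. For $p\in C$, the conditions $\psi(\tau)\le p$ and $\psi(\tau)<p$ define subcomplexes $\Phi_{\le p}$ and $\Phi_{<p}$. We claim that
\begin{equation}\label{eq:claim}
(\Phi_{\le p},\Phi_{<p})\text{ is conical under $H_p$ for all }p\in C\setminus\{\un z\}.
\end{equation}

If $C$ is free, then $\psi(x,y)=x^{-1}w_I\,\un z\,w_Jy^{-1}$ is an anti-isomorphism onto $C$. For $p=\psi(x,y)$ we get $\Phi_{\le p}=\Delta[x,w_I)\ast\Delta[y,w_J)$, and \eqref{eq:claim} follows from Lemma \ref{le:cone}(a). In this situation $\Phi_{\le\un z}=\{\emptyset\}$.

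If $C$ is folded, then $z^{-1}Iz=J$, and $w\mapsto zw$ is an order-reversing bijection $W_J\to C$. Therefore
\[
\psi(x,y)=z\big((z^{-1}x^{-1}z)\circ y^{-1}\big).
\]
The map $(x,y)\mapsto(z^{-1}x^{-1}z,\,y^{-1})$ thus identifies $\Phi$ with $K'=K(w_J,e,w_J)$, and it identifies $(\Phi_{\le p},\Phi_{<p})$ with $(K'_{\ge z^{-1}p},K'_{>z^{-1}p})$. It is equivariant for a standard action on $W_J$. Namely, $(\varphi,1)$ acts by $\varphi$, and $(\varphi,-1)$, for which $\varphi(z)=z^{-1}$, acts by $w\mapsto z^{-1}\varphi(w)^{-1}z$.

So \eqref{eq:claim} is an instance of (i) with the same $n$, for the element $z^{-1}p\neq w_J$. If $H_p$ is not transitive on the letters $(J,J)$, this instance falls under Case 1. If it is transitive, then $z^{-1}p=e$ by Lemma \ref{le:orbit}, and the instance falls under Case 2. This proves \eqref{eq:claim}. In the folded situation $\Phi_{\le\un z}\cong\Omega_J$.

Now let $X=K_{\ge z}$. Its simplices are the unions $\sigma\cup\tau$ with $\sigma\in K(b)$, $\tau\in\Phi$ and $\lambda(\sigma)\ge\psi(\tau)$. Since $z<v$, we have $\un z\le b$ and $b\notin C$. A simplex of $X$ has label $z$ exactly when $\lambda(\sigma)\in C$. As $C$ is an interval, this happens exactly when $\sigma$ meets $C$.

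Let $A$ be a nonempty $H$-invariant order ideal of $C'=C\cap[e,b]$. Let $X_A$ consist of the simplices $\sigma\cup\tau\in X$ with $\sigma\cap A=\emptyset$, and let $Y_A\subseteq X_A$ consist of those which also satisfy $\psi(\tau)\in A$. Put $Z_A=X_A\cup o\ast Y_A$, where $o$ is a new vertex. At the two extremes we have
\begin{align*}
Z_{\{\un z\}}&=X\quad(\text{with }o=\un z),&Y_{\{\un z\}}&=\Delta(\un z,b)\ast\Phi_{\le\un z},\\
Z_{C'}&=o\ast K_{>z},&Y_{C'}&=K_{>z}.
\end{align*}

Let $p$ be minimal in $C'\setminus A$, and put $A'=A\cup Hp$ and $U=\Delta(p,b)$. A simplex of $X_A$ that contains $p$ has $\lambda(\sigma)=p$. Hence the closed stars of $p$ in $Y_A$ and in $Z_A$ are
\[
U\ast p\ast\Phi_{<p}\qquad\text{and}\qquad U\ast p\ast(\Phi_{\le p}\cup o\ast\Phi_{<p}).
\]
The complexes $Y_{A'}$ and $Z_{A'}$ are obtained by replacing these stars with
\[
U\ast\Phi_{\le p}\qquad\text{and}\qquad U\ast o\ast\Phi_{\le p},
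\]
respectively, and doing the same at each element of $Hp$. The simplices removed at $p$ contain $p$ and no other element of $Hp$. The simplices added at $p$ have $\psi(\tau)=p$. So each old or new piece meets the rest of its complex exactly in the link of $p$.

By \eqref{eq:claim} and Lemma \ref{le:cone}(b), the old and new pieces are $H_p$-equivariantly PL homeomorphic relative to this link. Thus $Y_A\cong Y_{A'}$, and $Z_A\cong Z_{A'}$ relative to $K_{>z}$. Letting $A$ grow from $\{\un z\}$ to $C'$ shows that $(X,K_{>z})$ is conical. It also shows that
\begin{equation}\label{eq:max}
K_{>z}\cong
\begin{cases}
\Delta(\un z,b)&\text{if $C(z)$ is free,}\\
\Delta(\un z,b)\ast\Omega_J&\text{if $C(z)$ is folded.}
\end{cases}
\end{equation}
This completes the induction.
\end{proof}
\end{proposition}

\section{Linearity of the action}\label{se:main}
Formulas \eqref{eq:min} and \eqref{eq:max} will reduce the main theorem to the interval $(e,w_S)$ in a finite group. For that interval we need a different argument. Its outcome is the following lemma, which we prove at the end of the section.

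\begin{lemma}\label{le:susp}
Let $W$ be finite, with a standard action of $G$, and let $J$ be a nonempty $G$-invariant proper subset of $S$. Then
\[
\Delta(e,w_S)\cong S^0\ast\Delta(e,w_J)\ast\Delta(w_J,w_S),
\]
where $G$ acts trivially on $S^0$.
\end{lemma}

\begin{theorem}\label{th:main}
Let $(W,S)$ be a Coxeter system of finite rank, and let $G$ be any group of automorphisms of $\Br(W)$. If $G$ fixes $u<v$, then $\Delta(u,v)$ is a linear $G$-complex.
\begin{proof}
An automorphism of $\Br(W)$ permutes the set $S$ of atoms. The subgroup $W_J$ consists of the elements above no atom outside $J$, and $|W_{\{s,t\}}|$ is twice the order of $st$. Hence the automorphism preserves the Coxeter graph and permutes the irreducible components $W_i$. It acts componentwise, because the $i$th coordinate of $w$ is the largest element of $W_i$ below $w$. By \eqref{eq:product}, it suffices to consider irreducible groups.

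In rank at most two, $\Delta(u,v)$ is the boundary of a cross-polytope, and $G$ acts by changing signs of coordinates. So the theorem holds whenever all components have rank at most two. By Theorem \ref{th:aut}, it remains to treat standard actions. We do this by induction on $\ell(v)$, for all $W$, irreducible or not.

The group $G$ permutes the descents of $v$. Each orbit $(I,J)$ of descents gives a double coset $C(v)$ with $v=\ov v$, and Lemma \ref{le:orbit} applies to it.

\medskip
\noindent\emph{Case 1. For some orbit of descents, $C(v)$ is free.}

Put $b=\un v$. Then $v=w_Ibw_J$ with additive lengths, and $G$ preserves the triple $(w_I,b,w_J)$. Proposition \ref{pr:dem}(ii) gives $\Delta(u,v)\cong K(w_I,b,w_J)_{>u}$. Since $u\in\{\un u,\ov u\}$, this complex is described by \eqref{eq:min} or \eqref{eq:max} with $z=u$.

All factors in these formulas are linear under their stabilisers. For the intervals with top element $b$, this is the induction hypothesis. For $\Delta(e,w_I)$ and $\Delta(e,w_J)$ it holds because the components have rank at most two, and for $\Omega_J$ it is Lemma \ref{le:omega}. Hence $\Delta(u,v)$ is linear.

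\medskip
\noindent\emph{Case 2. For every orbit of descents, $C(v)$ is folded.}

Let $D$ be the set of right descents of $v$. Then $vDv^{-1}\subseteq S$, and a standard argument with roots shows that $v=w_D$, as follows. Let $\alpha_s$, $s\in S$, be the simple roots of the geometric representation, and put $v'=vw_D$. Then $v'\alpha_t$ is a simple root for every $t\in D$. If $v'\ne e$, it has a right descent $s$, and $s\notin D$. The negative root $v'\alpha_s$ is not in the span of the simple roots $v'\alpha_t$, $t\in D$, and $v\alpha_s=v'w_D\alpha_s$ differs from it by an element of that span. So $v\alpha_s$ is negative as well, which contradicts $s\notin D$.

We may now replace $W$ by $W_D$ and assume that $v=w_S$. Suppose first that $u\ne e$. The order-reversing map $w\mapsto w_Sw$ identifies $\Delta(u,w_S)$ with $\Delta(e,w_Su)$. The transported action is standard: side-preserving elements are unchanged, and side-swapping elements are composed with conjugation by $w_S$. Since $\ell(w_Su)<\ell(v)$, induction applies.

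Finally, let $u=e$. If $G$ is transitive on $S$, then the Coxeter graph is a vertex-transitive forest, so all components have rank at most two. Otherwise, apply Lemma \ref{le:susp} to an orbit $J\subset S$. The factor $\Delta(e,w_J)$ is linear by induction, and $\Delta(w_J,w_S)$ is linear by the preceding paragraph.
\end{proof}
\end{theorem}

\subsection{Proof of Lemma \ref{le:susp}}
We cut the sphere into two cones by adding dual cells one orbit at a time, in the manner of regular neighbourhood theory \cite[Chapter 3]{RoSa}.

Let $T$ be a set of vertices of a complex $\Sigma$, with complement $T^c$. The simplices of the barycentric subdivision of $\Sigma$ are flags $\sigma_0\subset\dots\subset\sigma_k$ of nonempty simplices. Let $N(T)$ be the subcomplex of flags in which $\sigma_0$ meets $T$, and put $F(T)=N(T)\cap N(T^c)$. The subdivision is the union of $N(T)$ and $N(T^c)$. The induction requires a statement that is stable under taking links.

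\begin{lemma}\label{le:sweep}
Let a standard action of $H$ preserve a nonempty set of letters $(I,J)$, with $W_I$ and $W_J$ finite. Suppose $H$ fixes $q<z$, where $q=\un q$, $z=\ov z$ and $C(q)\ne C(z)$. Let $\Sigma=\Delta(q,z)\ast L$, where $L$ is an $H$-complex in which adjacent vertices lie in different orbits. Let $T$ be an invariant set of vertices of $\Sigma$ such that
\begin{itemize}
\item $T$ contains $C(q)\setminus\{q\}$ and is disjoint from $C(z)$;
\item $T\cap C$ is an upper set of $C\cap(q,z)$ for every double coset $C$.
\end{itemize}
Then $(N(T),F(T))$ and $(N(T^c),F(T))$ are conical, and $F(T)\cong\lk_\Sigma(\ov q)$.
\begin{proof}
We use induction on $\dim\Sigma$. Note that $[q,z]$ is a union of double cosets and that $\ov q\in T$. Reduce $T$ to $\{\ov q\}$ by removing one orbit $Hp$ at a time, in three stages. First remove the vertices in $L$. Then remove the elements outside $C(q)$, in order of increasing length. Finally remove the elements of $C(q)\setminus\{\ov q\}$, again in order of increasing length. The second condition on $T$ persists throughout.

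At each step, the link of $p$ and its intersection with the current set $T$ satisfy the hypotheses of the lemma for the group $H_p$. There are three possibilities.
\begin{itemize}
\item If $p\in L$, the link is $\Delta(q,z)\ast\lk_L(p)$, and the hypotheses are unchanged.
\item If $p\in(q,z)$ and $p\ne\ov p$, write the link as $\Delta(p,z)\ast(\Delta(q,p)\ast L)$, and use only those letters of $(I,J)$ that are ascents of $p$. The new double cosets refine the old ones. The set $T$ contains all elements of $C(p)$ above $p$, and it avoids $C(z)$.
\item If $p=\ov p$, we are in the second stage. Write the link as $\Delta(q,p)\ast(\Delta(p,z)\ast L)$, and keep the letters $(I,J)$. The set $T$ still contains $C(q)\setminus\{q\}$, and the elements of $C(p)$ below $p$ have already been removed.
\end{itemize}

The link of $p$ in the barycentric subdivision is the barycentric subdivision of $\lk_\Sigma(p)$. Write it as $D_p\cup D'_p$, where $D_p$ consists of the flags in which $\sigma_0\setminus\{p\}$ meets $T$, and $D'_p$ of those in which it meets $T^c$. Put $E_p=D_p\cap D'_p$. By induction, $D_p\cong d\ast E_p$ and $D'_p\cong d'\ast E_p$ relative to $E_p$, equivariantly for $H_p$.

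Put $T_0=T\setminus Hp$, and let $F_1$ consist of the flags in which $\sigma_0$ meets both $T_0$ and $T^c$. With unions taken over the orbit $Hp$, we have
\begin{gather*}
N(T)=N(T_0)\cup\bigcup p\ast(D_p\cup D'_p),\\
F(T_0)=F_1\cup\bigcup D_p,\qquad F(T)=F_1\cup\bigcup D'_p.
\end{gather*}
The cones $p\ast(D_p\cup D_p')$ are pairwise disjoint, and each meets $N(T_0)$ in $D_p$. Also $F_1\cap D_p=E_p=F_1\cap D'_p$. It follows that $F(T)\cong F(T_0)$.

Suppose that $(N(T_0),F(T_0))$ is conical. Replace $N(T_0)$ by $o\ast F(T_0)$, and replace $D_p$ and $D'_p$ by $d\ast E_p$ and $d'\ast E_p$. Then $N(T)$ becomes the union of $o\ast F_1$ and, for each $p$, the join of $E_p$ with the path $o,d,p,d'$. Straightening each path to the edge $od'$ shows that $(N(T),F(T))$ is conical.

For $T=\{\ov q\}$, the complex $N(T)$ is the cone over $F(T)$, which is the subdivided link of $\ov q$. Restoring the removed orbits one at a time proves the assertions about $N(T)$ and $F(T)$. The hypotheses, and the properties of double cosets that we used, are invariant under reversing the order and interchanging $T$ with $T^c$. The same argument therefore shows that $(N(T^c),F(T))$ is conical.
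\end{proof}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:susp}]
Apply Lemma \ref{le:sweep} with the letters $(J,J)$ and with $q=e$, $z=w_S$, $L=\{\emptyset\}$ and $T=W_J\setminus\{e\}$. Here $\ov q=w_J$. Thus $\Delta(e,w_S)$ is the union of two cones over their intersection, which is equivariantly PL homeomorphic to $\lk(w_J)=\Delta(e,w_J)\ast\Delta(w_J,w_S)$.
\end{proof}

\section{Fixed points and twisted involutions}\label{se:twist}
Let $G$, $u$ and $v$ be as in Theorem \ref{th:main}, and let $V$ be a representation provided by the theorem. Put $n=\ell(v)-\ell(u)$, so that $\dim V=n-1$. For a subgroup $H\subseteq G$, let $r(H)$ be the length of the subposet of $[u,v]$ fixed by $H$. Automorphisms preserve length, so an invariant chain is fixed pointwise. The fixed point set $\Delta(u,v)^H$ is therefore the order complex of the fixed subposet of $(u,v)$, and $\dim V^H=r(H)-1$.

\begin{corollary}\label{co:unknot}
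Let $H\subseteq G$ and $r=r(H)$. The pair $(\Delta(u,v),\Delta(u,v)^H)$ is PL homeomorphic to the unknotted pair
\[
(S^{r-2}\ast S^{n-r-1},\,S^{r-2}).
\]
The elements of $(u,v)$ that are not fixed by $H$ form a poset homotopy equivalent to $S^{n-r-1}$.
\begin{proof}
Take as polytope the free sum of a polytope in $V^H$ and an $H$-invariant polytope in an invariant complement. This gives the first assertion. The complement of the induced subcomplex $\Delta(u,v)^H$ deformation retracts onto the subcomplex induced by the remaining vertices, which gives the second.
\end{proof}
\end{corollary}

\begin{corollary}
Let a finite group $G$ act by automorphisms on $\Br(W)$ and on $\Br(W')$, fixing $u<v$ in $W$ and $u'<v'$ in $W'$. Then $\Delta(u,v)\cong\Delta(u',v')$ if and only if, for every $g\in G$, the subposets of $[u,v]$ and $[u',v']$ fixed by $g$ have the same length.
\begin{proof}
The condition is clearly necessary. It is sufficient because a representation defined over $\Q$ is determined by the dimensions of the fixed spaces of cyclic subgroups \cite[Section 13.1]{serre}.
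\end{proof}
\end{corollary}

We now return to twisted involutions. By \cite[Theorem 4.8]{H1}, the poset $\twist(\theta)$ is graded with rank function $\rho=(\ell+\ell^\theta)/2$. Here $\ell^\theta(w)$ is the least number of generators that must be deleted from a reduced expression for $w$ to leave an element of the form $x\theta(x)^{-1}$. For $\theta=\id$, it is the absolute length.

\begin{theorem}\label{th:twist}
Let $u<v$ be twisted involutions, and put
\[
i=\rho(v)-\rho(u)-1,\qquad j=\frac{\ell(v)-\ell(u)-\ell^\theta(v)+\ell^\theta(u)}{2}.
\]
The involution $w\mapsto\theta(w)^{-1}$ of $\Delta(u,v)$ is PL conjugate to the map $(x,y)\mapsto(x,-y)$ on the boundary of the cross-polytope in $\R^i\oplus\R^j$. In particular:
\begin{enumerate}
\item[(i)] the open interval from $u$ to $v$ in $\twist(\theta)$ is an unknotted PL $(i-1)$-sphere in $\Delta(u,v)$;
\item[(ii)] the poset $(u,v)\setminus\twist(\theta)$ is homotopy equivalent to $S^{j-1}$;
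\item[(iii)] the orbit space is PL homeomorphic to $S^{i-1}\ast\R P^{j-1}$.
\end{enumerate}
\begin{proof}
By Theorem \ref{th:main}, the action is linear. The fixed subposet of $[u,v]$ has length $\rho(v)-\rho(u)$, so the eigenvalue $1$ has multiplicity $i$. The eigenvalue $-1$ then has multiplicity $\ell(v)-\ell(u)-1-i=j$. The three consequences are read off from the linear model, as in Corollary \ref{co:unknot}.
\end{proof}
\end{theorem}

Part (i) contains both \cite[Theorem 4.2]{H1} and the PL sphere theorem of \cite{H2}.

\begin{remark}
{\em Theorem \ref{th:twist} has content even when $v$ covers $u$ in $\twist(\theta)$, where the fixed sphere is empty. It then says that the quotient of $\Delta(u,v)$ is the standard projective space. Every dimension occurs. Let the Coxeter graph be a star with centre $s_0$ and leaves $s_1,\dots,s_m$, and take $\theta=\id$, $u=s_1\cdots s_m$ and $v=us_0u$. Then $\rho(u)=m$ and $\rho(v)=m+1$, whereas $\ell(v)-\ell(u)=m+1$. So $i=0$ and $j=m$.}
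\end{remark}

\end{document}
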